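\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hchi}{\hat\chi}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf The Euler number and D4-brane instabilities\\ of AdS$_4$ orientifold vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the non-supersymmetric AdS$_4$ Calabi--Yau orientifold vacua of massive type IIA that differ from the DGKT vacua by the sign of the four-form flux. In the absence of space-time filling D6-branes, and with standard boundary conditions, their known decay channels are at best marginal. We show that the $\alpha'^3$ correction lifts this marginality. A D4-brane on a holomorphic curve acquires the charge-to-tension ratio $1+5\zeta(3)\chi/(128\pi^3\cV)$, where $\chi$ is the Euler number and $\cV$ the volume. The O6-plane backreaction is parametrically larger, but we find that it cannot undo this effect. Hence at large flux these vacua decay whenever $\chi>0$, which includes the original DGKT model and every rigid Calabi--Yau. Our main tool is a closed-form fake superpotential that includes all axions and holds for any Calabi--Yau. It excludes all decays through bubbles of backreacted D2-, D4- and D6-branes at leading order, and it gives the correction to every marginal wall as one integral of definite sign. For $\chi<0$ this correction makes all of them subextremal.
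\end{abstract}

\section{Introduction}

The AdS Instability Conjecture \cite{OV,FK} asserts that no non-supersymmetric AdS vacuum supported by fluxes is stable. The expected mechanism is the nucleation of a membrane whose charge $\cQ$ exceeds its tension $\cT$ \cite{MMS}, as required by the sharpened Weak Gravity Conjecture. One of the hardest tests of this picture is found among the scale-separated vacua of massive type IIA on a Calabi--Yau orientifold $X_6$ \cite{DGKT,CFI}. Each supersymmetric vacuum has a perturbatively stable partner with the opposite four-form flux. These partners form the branch {\bf A1-S1}$-$ of \cite{MQ,MQZ}, and are also called skew-whiffed.

The D4-brane decays of this branch were found to be marginal in \cite{NT}. The thesis \cite{Prieto}, based on \cite{MPQ,CMP}, showed that they remain so after the first correction to the smearing approximation. It also identified a decay through D8-branes, which was extended in \cite{MQZ}. That decay consumes space-time filling D6-branes, so the vacua without them are left undecided in \cite{Prieto,MQZ}.

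Two recent results support their stability. Engelhardt and Nally \cite{EN} constructed a weak fake superpotential for the simplest model. It gives a positive mass theorem at fixed flux, and led them to suggest that the vacuum may be absolutely stable. Menet \cite{Menet} included the 4d backreaction of a magnetized D6-brane on $T^6/\mathbb{Z}_3^2$. The brane becomes superextremal if the tachyonic axion is given the alternative boundary condition, but it stays extremal for the standard one. To our knowledge, no decay has been found with standard boundary conditions.

In this paper we find one. It is caused by the correction to the Calabi--Yau prepotential proportional to $\chi=2(h^{1,1}-h^{2,1})$, much as higher-derivative terms shift the extremality of black holes \cite{KMP}. For a D4-brane on a holomorphic curve the corrected 4d theory gives
\be
\boxed{\ \frac{\cQ}{\cT}=1+\frac{5}{16}\,\frac{\zeta(3)\,\chi}{(2\pi)^3\,\cV}+\dots\ }
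\label{main}
\ee
where $\cV$ is the volume of $X_6$ in string units. If the four-form flux is of order $n$, this is an effect of order $n^{-3/2}$. Two larger effects could hide it, the backreaction of the membrane and that of the O6-planes, and most of our work goes into controlling them.

We treat the first one exactly. The leading-order potential turns out to have a fake superpotential, for any Calabi--Yau and with all axions included, and the tension of D2/D4/D6 membranes bounds its jumps. This extends the positive mass theorem of \cite{EN} to flux-changing bubbles, and shows that the absence of decay found in \cite{Menet} for standard boundary conditions holds for all these membranes. The $\alpha'^3$ correction violates the fake superpotential relation by a single explicit term, from which we obtain the energy of every marginal wall. We treat the second effect in the large-$n$ expansion of \cite{Junghans,MPQT}, where a scaling argument shows that it drops out. The conclusion is that the vacua with $\chi>0$ are unstable. We do not settle the case $\chi\leq0$.

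The paper is organized as follows. Section \ref{s:vacua} reviews the vacua and their membranes. Section \ref{s:fake} constructs the fake superpotential, and section \ref{s:walls} uses it to derive \eqref{main} and its backreacted version. Section \ref{s:10d} goes beyond the smearing approximation, section \ref{s:examples} lists examples, and section \ref{s:summary} concludes. Appendix \ref{ap:flow} integrates the flow equations and appendix \ref{ap:probe} checks \eqref{main} by a direct computation.

\section{AdS$_4$ orientifold vacua}
\label{s:vacua}

\subsection{The $\alpha'$-corrected theory}

The closed string moduli are $T^a=b^a+it^a$ and $U^\mu=\xi^\mu+iu^\mu$. The volume of the covering space $X_6$, in units of $\ell_s=2\pi\sqrt{\alpha'}$, is $\cV=\frac16\cK_{abc}t^at^bt^c$, and we write $\cV_a$, $\cV_{ab}$ for its derivatives. At string tree level, and up to worldsheet instantons, one has \cite{GL,PTW,EMS}
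\be
\begin{aligned}
W&=e_0+e_aT^a+\tfrac12\cK_{abc}m^aT^bT^c+m\left(\tfrac16\cK_{abc}T^aT^bT^c+i\hchi\right)+h_\mu U^\mu\,,\\
K&=-\log\left(8\cV-2\hchi\right)+K_Q(u)\,,\qquad\qquad \hchi\equiv\frac{\zeta(3)\,\chi}{(2\pi)^3}\,,
\end{aligned}
\label{WK}
\ee
where $e^{-K_Q}$ is homogeneous of degree four. Both terms with $\hchi$ come from the prepotential $-\frac16\cK_{abc}T^aT^bT^c+\frac i2\hchi$. Their sign will be important. For the quintic, with $\chi=-200$, it reproduces the known $8\cV-2\hchi=\frac{20}{3}t^3+\frac{50}{\pi^3}\zeta(3)$ \cite{CdOGP}. The curvature corrections of lower order only shift the flux quanta by rational amounts, and we have absorbed them. We use 4d Planck units, drop a constant normalization of $W$, and take $m>0$.

Let $K_{ab}$ and $K_{\mu\nu}$ be the Hessians of $K$ with respect to $t^a$ and $u^\mu$. We use them as the metric for both saxions and axions, collectively denoted $\phi$. Then
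\be
\mathcal{L}=\tfrac12\mathcal{R}-\tfrac14|\partial\phi|^2-V\,,\qquad V=4|\nabla P_W|^2-3P_W^2\,,\qquad P_W=e^{K/2}|W|\,.
\label{L}
\ee
The axions enter through the polynomials
\be
\begin{gathered}
\rho_0=e_0+e_ab^a+\tfrac12\cK_{abc}m^ab^bb^c+\tfrac m6\cK_{abc}b^ab^bb^c+h_\mu\xi^\mu\,,\\
\rho_a=e_a+\cK_{abc}m^bb^c+\tfrac m2\cK_{abc}b^bb^c\,,\qquad \tilde\rho^a=m^a+mb^a\,.
\end{gathered}
\ee
For $\hchi=0$ the two {\bf A1-S1} branches are \cite{DGKT,MQ}
\be
\rho_0=\tilde\rho^a=0\,,\qquad \hat e_a=\pm\tfrac35m\cV_a\,,\qquad h_\mu=\tfrac25m\cV K_\mu\,,\qquad R^{-1}=\tfrac45e^{K/2}m\cV\,,
\label{vac}
\ee
where $\hat e_a=e_a-\frac{1}{2m}\cK_{abc}m^bm^c$ and $R$ is the AdS radius. The upper sign is supersymmetric, and the lower sign is the one that we study. The lightest scalars have squared mass $-2/R^2$. By standard boundary conditions we mean that they are given the faster falloff, $\Delta=2$.

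\subsection{4d membranes}

A wrapped D-brane makes the flux quanta jump. If it is calibrated its tension is \cite{Bandos}
\be
\cT=2e^{K/2}|\Delta W|\,,
\label{T}
\ee
with $\Delta W$ evaluated at fixed moduli, and otherwise the tension is larger. Bound states of D2-, D4- and D6-branes leave $m$ and $h_\mu$ unchanged, so they exist in vacua without space-time filling D6-branes.

Consider planar configurations $ds^2=dr^2+e^{2A(r)}dx_{1,2}^2$ that approach the vacuum as $r\to\infty$. We call the side of a membrane with larger $r$ its outside, and mark the values in the outer vacuum with a star. Minus the action per unit three-volume is
\be
\cE=\int dr\,e^{3A}\left(\tfrac14|\dot\phi|^2-3\dot A^2+V\right)+\sum_{\rm membranes}e^{3A}\,\cT+\frac{2}{R}\,e^{3A}\Big|_{r\to\infty}\,,
\label{E}
\ee
where the last term sets $\cE=0$ in the vacuum. For one membrane held at $A=0$, with everything else on shell, we define its charge by $\cE=\cT-\cQ$. In the probe limit this is the usual $\cQ=\frac R3(V_{\rm out}-V_{\rm in})$.

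The Euclidean action of a spherical membrane of radius $a\gg R$ is
\be
S=2\pi^2\left[(\cT-\cQ)\,a^3+\tfrac32\cQ R^2a+\dots\right].
\ee
The first coefficient is the planar energy, including backreaction. The second involves no cancellation, so for a small flux jump we can use its probe value. If $\cQ/\cT=1+\delta$ with $0<\delta\ll1$, there is a bounce with
\be
a\simeq\frac{R}{\sqrt{2\delta}}\,,\qquad S\simeq\frac{2\pi^2\,\cT R^3}{\sqrt{2\delta}}\,,
\label{bounce}
\ee
and the vacuum decays \cite{MMS}.

\section{A fake superpotential}
\label{s:fake}

For $\hchi=0$ and on the locus $\rho_0=\tilde\rho^a=0$, the potential is even in $\hat e_a$. Flipping the sign of $\hat e_a$ in $P_W$ then gives a fake superpotential for the saxions, which explains why D4-branes are marginal \cite{NT,AMVW}. This trick fails once the axions or $\hchi$ are turned on. We now construct a function that handles both.

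\subsection{Rewriting the potential}

Let us define
\be
X=\rho_0-\cV_a\tilde\rho^a\,,\qquad I=\rho_at^a-m(\cV-\hchi)\,,\qquad N=h_\mu u^\mu\,,\qquad M=m\left(\cV-\tfrac14\hchi\right),
\ee
so that $W=X+i(I+N)$. Our fake superpotential is
\be
\boxed{\ P=e^{K/2}\min_{0<\theta<\pi}f_\theta\,,\qquad f_\theta=X\cos\theta+(I-N)\sin\theta+\frac{2M}{\sin\theta}\,.\ }
\label{P}
\ee
Extremizing over an auxiliary variable is a device known from non-BPS black holes \cite{CDFY}. We claim that for any Calabi--Yau and any fluxes with $m>0$, and exactly in $\hchi$,
\be
\boxed{\ V=4|\nabla P|^2-3P^2+12\,\epsilon\,e^KM_\theta\left(N+M_\theta\right),\ }\qquad
\epsilon\equiv\frac{\hchi}{2\cV+\hchi}\,,\quad M_\theta\equiv\frac{M}{\sin^2\theta}\,,
\label{identity}
\ee
where $\theta$ is the minimizing angle.

To prove it, write $\partial W/\partial T^a=\alpha_a+i\gamma_a$, with $\alpha_a=\rho_a-m\cV_a$ and $\gamma_a=\cV_{ab}\tilde\rho^b$, and set $Y=\cV_a\tilde\rho^a$. From $K_{ab}t^b=\cV_a(\cV+\frac12\hchi)/(\cV-\frac14\hchi)^2$ and the homogeneity of $e^{-K_Q}$ one finds
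\be
\begin{gathered}
m\cV_a=-MK_a\,,\qquad K^{ab}K_b=-\left(1-\tfrac32\epsilon\right)t^a\,,\qquad K^{ab}K_aK_b=3(1-\epsilon)\,,\\
t^a\gamma_a=2Y\,,\qquad \left(1-\tfrac32\epsilon\right)(I-t^a\alpha_a)=2M\,,\qquad K^{\mu\nu}K_\nu=-u^\mu\,,\qquad u^\mu K_\mu=-4\,.
\end{gathered}
\label{rel}
\ee
Take any function $f(X,I,M,N)$ with $f_X^2+f_I^2=f_X^2+f_N^2=1$, and let $Z=f-2Mf_M$. The gradient of $P_f=e^{K/2}f$ is
\be
\begin{aligned}
e^{-K/2}\partial_{b^a}P_f&=f_X\alpha_a+f_I\gamma_a\,,&\qquad e^{-K/2}\partial_{t^a}P_f&=f_I\alpha_a-f_X\gamma_a+\tfrac12ZK_a\,,\\
e^{-K/2}\partial_{\xi^\mu}P_f&=f_Xh_\mu\,,& e^{-K/2}\partial_{u^\mu}P_f&=f_Nh_\mu+\tfrac12fK_\mu\,.
\end{aligned}
\label{grad}
\ee
Using \eqref{rel}, and with $\Xi=|\alpha|^2+|\gamma|^2+|h|^2$, this gives
\be
\begin{aligned}
e^{-K}\left(4|\nabla P_f|^2-3P_f^2\right)=\ &4\Xi+(8-12\epsilon)\,YZf_X-Zf_I\left[(4-6\epsilon)I-8M\right]\\
&+3(1-\epsilon)Z^2-4Nff_N+f^2\,.
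\end{aligned}
\label{master}
\ee
We apply this formula twice. For $f=|W|$ we have $Z=f$, $Zf_X=X$ and $Zf_I=ff_N=I+N$, and so
\be
e^{-K}V=4\Xi+(8-12\epsilon)XY+4X^2+8M(I+N)+3\epsilon\left(I^2-X^2-N^2\right).
\label{V}
\ee
For $f=\min f_\theta$ we may differentiate at fixed $\theta$, so $f_X=\cos\theta$, $f_I=-f_N=\sin\theta$ and $Z=f-4M/\sin\theta$. The condition $\partial_\theta f_\theta=0$ then takes the form
\be
Z\cos\theta=X\,,\qquad Z\sin\theta=I-N-2M_\theta\equiv\tilde I\,.
\label{stat}
\ee
It implies $Z^2=X^2+\tilde I^2$, $ff_N=-\tilde I-4M$ and $f^2=Z^2+8M_\theta\tilde I+16M_\theta M$. The right-hand side of \eqref{master} becomes
\be
\begin{aligned}
&4\Xi+(8-12\epsilon)XY+4X^2+4\tilde I\,(\tilde I-I+N+2M_\theta)\\
&\quad+8M(\tilde I+2N+2M_\theta)+3\epsilon\left(I^2-X^2-(I-\tilde I)^2\right).
\end{aligned}
\ee
By the definition of $\tilde I$, this is \eqref{V} with $N^2$ replaced by $(N+2M_\theta)^2$ in the last term. This proves \eqref{identity}.

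The minimum in \eqref{P} always exists because $M>0$. In terms of $x=\cot\theta$, eq.~\eqref{stat} reads $2Mx^3+(2M+N-I)x+X=0$. For $X\neq0$ the minimum is the unique root of sign opposite to $X$. Hence $P$ is locally Lipschitz everywhere, and it is smooth away from the locus $X=0$, $2M+N-I\leq0$. In the non-supersymmetric vacuum \eqref{vac} we have $X=0$, $I=-\frac{14}5M$ and $N=-\frac85M$. There $P$ is smooth, $\theta=\pi/2$, and \eqref{grad} gives
\be
\nabla P=0\,,\qquad P=1/R\,.
\ee

\subsection{Stability at leading order}
\label{ss:stab}

Across a D2/D4/D6 membrane only $X$ and $I$ jump, so $|\Delta f_\theta|\leq|\Delta W|$ for every $\theta$. Taking the minimum,
\be
2|\Delta P|\leq\cT\,.
\label{bound}
\ee
If $2(P_{\rm in}-P_{\rm out})=\cT$, the angle that minimizes $f_\theta$ outside must also minimize it inside, so $\theta$ is continuous. A D8-brane changes $M$ too, which is how the decays of \cite{MPQ,MQZ} escape the bound.

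For $\hchi=0$, eqs.~\eqref{identity} and \eqref{bound} lead to a positive mass theorem of the kind found in \cite{Boucher,Townsend,GMT,EN}. We give the proof for spherical bubbles. Take time-symmetric initial data $dr^2+a(r)^2d\Omega_2^2$ with a regular centre. The Hamiltonian constraint is
\be
\frac{1-\dot a^2}{a^2}-\frac{2\ddot a}{a}=\tfrac14|\dot\phi|^2+V+\sum_i\cT_i\,\delta(r-r_i)\,.
\ee
Define $w=\sqrt{1+a^2P^2}$ and $G=a(w-\dot a)$. Between membranes the constraint gives
\be
\dot G=\frac Ga\left(\frac1w-\frac{3w-\dot a}{2}\right)+\frac{a^2}{2}\left(\tfrac14|\dot\phi|^2+4|\nabla P|^2+\frac{2aP}{w}\dot P\right).
\label{G}
\ee
Since $a|P|<w$, the last bracket is positive unless $\dot\phi=\nabla P=0$. At a membrane $\dot a$ drops by $a\cT/2$, while $|\Delta w|<a\cT/2$ by \eqref{bound}, so $G$ increases. As $G$ vanishes at the centre, it becomes and stays positive for any data other than the vacuum.

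At large $r$ the coefficient of $G$ in \eqref{G} is $-\dot a/a$ up to integrable terms, so $aG$ has a positive limit. With standard boundary conditions $P-1/R=\cO(a^{-4})$, and this limit is $R/8\pi$ times the mass. The mass is therefore positive. A bounce would have a time-symmetric slice of zero mass, and so:
\begin{center}
\emph{At leading order in $\alpha'$ and with standard boundary conditions, no spherical bubble\\ made of scalars and D2/D4/D6-branes can mediate a decay, for any Calabi--Yau.}
\end{center}
With the alternative boundary condition the falloff of $P$ is slower and the last step fails, consistently with \cite{Menet}.

\section{Membranes and $\alpha'$ corrections}
\label{s:walls}

\subsection{Marginal walls}

Let $\delta V$ denote the last term of \eqref{identity}. Completing squares in \eqref{E},
\be
\begin{aligned}
\cE=&\int dr\,e^{3A}\left[\tfrac14|\dot\phi+4\nabla P|^2-3(\dot A-P)^2+\delta V\right]\\
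&+\sum_{\rm membranes}e^{3A}\left[\cT-2(P_{\rm in}-P_{\rm out})\right]+2e^{3A}\left(\frac1R-P\right)\Big|_{r\to\infty}\,.
\end{aligned}
\label{BPS}
\ee
For $\hchi=0$ we call a configuration a \emph{marginal wall} if it satisfies
\be
\dot A=P\,,\qquad \dot\phi=-4\nabla P\,,\qquad \cT=2(P_{\rm in}-P_{\rm out})\,,
\label{flow}
\ee
has standard falloff, stays where $P$ is smooth, and tends to another critical point of $P$ as $r\to-\infty$. It may contain any number of D2/D4/D6 membranes of any charge. It is a stationary point of $\cE$, with $\cE=0$.

In appendix \ref{ap:flow} we show that every marginal wall obeys
\be
N=-\tfrac85M_\theta\,,\qquad u^\mu=\hat M\,u^\mu_*\,,\qquad e^{3A}=z\,\hat M^{3/2}\,,\qquad dr=\frac R3\,\hat M^{3/2}\,\frac{dz}{z}\,,
\label{integrals}
\ee
where $\hat M=M_\theta/M_*$ and $z\in(0,\infty)$ is a new radial coordinate. In terms of $g=\hat M^{-3/2}$, the equation $\dot A=P$ reads $g-z\partial_zg=RP$. Its bounded solution is
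\be
g(z)=1+z\int_z^\infty\frac{dz'}{z'^2}\,\left(RP-1\right).
\label{g}
\ee
By \eqref{flow}, $P$ decreases outwards, so $RP\geq1$. It follows that $\hat M\leq1$ everywhere, with strict inequality inside the outermost membrane. At large $z$ the standard falloff gives $RP-1=\cO(z^{-4/3})$, and so $g-1=\cO(z^{-4/3})$ as well.

\subsection{The excess charge}

We now turn on $\hchi$. Since a marginal wall is a stationary point, its energy at first order is obtained by evaluating \eqref{BPS} on the uncorrected solution. The squares are of second order. So are the membrane terms, because they vanish at $\hchi=0$ and are non-negative for both signs of $\hchi$. The corrected AdS radius follows from $-3/R^2=-3P_*^2+\delta V_*$. What remains is
\be
\cE=\lim_{r\to\infty}\left[\int_{-\infty}^rdr'\,e^{3A}\,\delta V-\frac R3\,\delta V_*\,e^{3A(r)}\right].
\label{first}
\ee
By \eqref{integrals} we have $\cV=\cV_*\hat M\sin^2\theta$ and $e^K=e^{K_*}\hat M^{-5}/\sin^2\theta$, and therefore
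\be
\delta V=-\frac{18}{5}\,\frac{\hchi}{\cV}\,e^KM_\theta^2=\frac{\delta V_*}{\hat M^4\sin^4\theta}\,,\qquad \delta V_*=-\frac{45\,\hchi}{8R^2\cV_*}\,.
\ee
Moreover $e^{3A}dr=\frac R3\hat M^3dz$, and $e^{3A}-z\to0$ at large $z$. We arrive at
\be
\boxed{\ \cE=-\frac{15\,\hchi}{8R\,\cV_*}\int_0^\infty dz\left(\frac{1}{\hat M\sin^4\theta}-1\right)+\cO(\hchi^2)\,.\ }
\label{energy}
\ee
The integrand falls off as $z^{-4/3}$. It is non-negative because $\hat M\leq1$, and it is positive inside the wall. In other words:
\begin{center}
\emph{At first order in the $\alpha'^3$ correction, every marginal wall becomes\\ superextremal if $\chi>0$ and subextremal if $\chi<0$.}
\end{center}

\subsection{D4-branes}
\label{ss:D4}

It remains to exhibit a marginal wall. Take a D4-brane on a holomorphic curve of class $q_a$, oriented so that $\hat e_a^{\rm in}=\hat e_a+q_a$. As $b^a=-m^a/m$ is rational, for a suitable multiple of the curve we can choose the worldvolume flux so that $\Delta X=0$. Then $X=\tilde\rho^a=0$ and $\theta=\pi/2$ on both sides, and the bound \eqref{bound} is saturated.

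Place the brane at $z=1$. Outside, the fields sit at the vacuum. Inside, the flow equations become linear in $\cV_a$, see \eqref{linear}, and their solution is
\be
\cV_a(z)=\cV_a^*-\frac{5q_a}{3m}\,(1-z)\,,\qquad u^\mu(z)=\frac{\cV(z)}{\cV_*}\,u_*^\mu\,,\qquad 0<z\leq1\,.
\label{D4wall}
\ee
This holds for any $q_a$ such that $t^a(z)$ stays in the K\"ahler cone, and at $z=0$ it reaches the vacuum with flux $\hat e_a^{\rm in}$. A related D4-brane solution on the isotropic torus was given in \cite{Apers}. Eq.~\eqref{energy} now reads
\be
\cQ-\cT=\frac{15\,\hchi}{8R}\int_0^1dz\left(\frac{1}{\cV(z)}-\frac1{\cV_*}\right).
\label{D4}
\ee
From \eqref{D4wall} we have $\partial_z\cV=\frac12t^a\partial_z\cV_a=\frac{5}{6m}q_at^a$, and from \eqref{vac} and \eqref{T} we have $R\,\cT=\frac52q_at_*^a/M_*$. For a small flux jump the integral is thus $R\,\cT/(6\cV_*)$, and
\be
\frac{\cQ}{\cT}=1+\frac5{16}\,\frac{\hchi}{\cV_*}\,.
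\label{ratio}
\ee
This is \eqref{main}. Notice that it does not depend on the curve. The wall does not excite the modes of squared mass $-2/R^2$, so it is also insensitive to their boundary condition.

For a charge aligned with the flux, $q_a=-\lambda\hat e_a$ with $0<\lambda<1$, the solution is a rescaling
\be
t^a=\eta^{1/2}\,t^a_*\,,\qquad u^\mu=\eta^{3/2}\,u^\mu_*\,,\qquad \eta=1-\lambda(1-z)\,.
\label{orbit}
\ee
In this case $\cT=9\lambda/(2R)$, and \eqref{D4} gives the fully backreacted ratio
\be
\frac{\cQ}{\cT}-1=\frac{5\hchi}{6\cV_*}\,\frac{(1-\lambda)^{-1/2}-1-\frac12\lambda}{\lambda^2}=\frac{5\hchi}{16\cV_*}\left(1+\tfrac56\lambda+\dots\right).
\label{aligned}
\ee

\section{Beyond the smearing approximation}
\label{s:10d}

So far we have worked within the 4d theory \eqref{WK}. We now compare \eqref{ratio} with the effects that this theory omits. Fix $m$ and $h_\mu$, and let $\hat e_a\sim n\to\infty$ with $t^a/\sqrt n$ in a compact subset of the K\"ahler cone of a smooth $X_6$. In string units, the size of $X_6$, the string coupling and the field strengths scale as \cite{DGKT,Junghans}
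\be
L\sim n^{1/4}\,,\qquad g_s\sim n^{-3/4}\,,\qquad |H|\sim g_s|G_0|\sim g_s|G_4|\sim n^{-3/4}\,.
\label{scalings}
\ee
We assume that the vacua are described by the large-$n$ expansion of the string effective action with localized sources. This is the framework in which their 10d uplifts are constructed \cite{Junghans,MPQT,MPQ}.

\subsection{The choice of membrane}

Let $\bar t^a$ be an integral ample class. Two generic divisors in a large multiple of it intersect in a smooth curve of genus at least two, with class $q_a\propto\cK_{abc}\bar t^b\bar t^c$. The map $t^a\mapsto\cV_a$ is a local diffeomorphism on the K\"ahler cone. We can therefore fix finitely many such curves $\Sigma_i$, independently of $n$, so that
\be
-\hat e_a=\sum_i\lambda_i\,q_a^{(i)}\,,\qquad\lambda_i\geq0\,.
\label{cone}
\ee

With a background $H$-flux, the integral $\vartheta$ of the gauge-invariant worldvolume flux over a curve need not be fixed by its homology class. It raises the tension by a fraction $\vartheta^2/2(q_at^a)^2$, which could be of order $1/n$. To avoid this we wrap the D4-brane on a connected $\ell$-fold cover of $\Sigma_i$, with $\ell\sim n^{1/3}$, and add its orientifold image. We can arrange $|\vartheta|\leq1/2$ on the cover, so the fraction is $\cO(n^{-5/3})$. The relative flux jump $\ell/n\sim n^{-2/3}$ is still small.

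\subsection{Counting the corrections}

By \eqref{scalings}, each insertion of $H$, $G_0$ or $G_4$ costs a factor $n^{-3/4}L=n^{-1/2}$, and the AdS curvature counts as two of them. Each insertion of a localized source costs $g_s/L=n^{-1}$, and each power of $\alpha'$ costs $L^{-2}=n^{-1/2}$. A term with $k$ fluxes, $l$ sources and $j$ powers of $\alpha'$ thus has relative size
\be
\frac{\delta V}{V}\sim n^{1-(k+2l+j)/2}\,,\qquad\frac{\delta\cT}{\cT}\sim n^{-(k+2l+j)/2}\,.
\ee
Here $k$ is even. Indeed, worldsheet parity combined with a reflection of one non-compact direction flips $H$, $G_0$ and $G_4$ and preserves the O6-planes. The terms that are larger than $n^{-2}$ fall into two classes.
\begin{enumerate}
\item Terms with $k+2l=2$ in the potential, or $k=l=0$ in the tension. For all $j$ they are fixed by the $\mathcal{N}=2$ special geometry of $X_6$, and they are precisely \eqref{WK} and \eqref{T}.
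\item Terms with $k+2l=4$ in the potential, or $k+2l=2$ in the tension, and $j\leq1$. The case $j=1$ does not occur, since corrections to the bulk action start at order $\alpha'^3$ \cite{GW}, and those to the D-brane and O-plane actions at order $\alpha'^2$ \cite{BBG,Garousi}. The case $j=0$ is the first-order backreaction in supergravity, of size $1/n$.
\end{enumerate}
Terms linear in $\rho_0$ or $\tilde\rho^a$ have one extra flux insertion. They are absent at order $n^{-1/2}$, since the first-order solution of \cite{MPQ} has $G_6=0$ and no harmonic part in $G_2$. At higher order they matter only through their square, and so are negligible.

Although $g_s^2\sim n^{-3/2}$, closed string loops first appear with eight derivatives and cost $g_s^2L^{-6}\sim n^{-3}$. The self-interaction of the D4-brane through massive modes cancels in the absence of fluxes, where it is BPS, and with two flux insertions it is at most $g_s\ell\,n^{-3/2}\sim n^{-23/12}$. The only effect that can compete with \eqref{ratio} is therefore the one of order $1/n$.

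\subsection{The first-order backreaction}

In \cite{MPQ,Prieto} the first-order profiles of the 10d fields were shown to drop out of the D4-brane charge and tension. We also need to include possible shifts of the moduli and of $R$ at this order.

At leading order, the D4-brane walls of the two branches \eqref{vac} have the same profile. Split the $1/n$ corrections into parts that are even and odd under $\hat e_a\to-\hat e_a$. In the supersymmetric vacuum their total contribution to $\cT-\cQ$ vanishes, because there $\cT-\cQ$ is quadratic in the failure of the calibration conditions \cite{KM}. In the non-supersymmetric vacuum the total is then twice the contribution of the odd part.

The tension has no odd part at this order, since the first-order metric, warp factor and dilaton are the same in both branches \cite{MPQ}. The potential depends on $\hat e_a$ through $\int G_4\wedge\star G_4$. Write $G_4=\bar G_4+\delta G_4$, with $\bar G_4$ the harmonic form linear in $\hat e_a$. The Kaluza--Klein modes of the metric and dilaton are sourced by the squares of $\bar G_4$, $G_0$ and $H$ and by the localized tensions, so their exchange is even. The only odd term is
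\be
V_{\rm odd}\propto\int_{X_6}\bar G_4\wedge\star\,\delta G_4\,.
\ee
Exact pieces of $\delta G_4$ drop out of this integral. The rest is fixed by the Bianchi identity $dG_4=G_2\wedge H$ and Page charge quantization, and locally reads $B\wedge G_2-\frac12G_0B\wedge B$. Here $dB=H$ is the leading-order flux and $G_2$ is the coexact solution of its own Bianchi identity, and neither depends on $\hat e_a$. The integral converges, because $G_2$ has only an inverse-square singularity in codimension three. Hence $V_{\rm odd}$ is \emph{linear} in $\hat e_a$, and it scales homogeneously with $n$, without logarithms.

This is all that we need to know about it. Let $\delta V$ be any correction that is linear in $\hat e_a$ and scales as $n^{-p}V\sim n^{-9/2-p}$. The aligned wall \eqref{orbit} moves the moduli along this same scaling orbit, so inside it
\be
\delta V=\delta V_*\,(1-\lambda)\,\eta^{-11/2-p}\,,\qquad e^{3A}dr=\frac R3\,\eta^{9/2}\,dz\,.
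\ee
The first-order formula \eqref{first} then gives
\be
\cE=\frac R3\,\delta V_*\left[\frac{(1-\lambda)^{1-p}-(1-\lambda)}{p\,\lambda}-1\right].
\label{pformula}
\ee
\emph{For $p=1$ this vanishes identically.} Along the wall, such a term acts as a constant shift of $\hat e_a$.

As a check, the part of \eqref{V} that is odd in $\hat e_a$ at $\rho_0=\tilde\rho^a=0$ is
\be
V_{\rm odd}^{(\alpha'^3)}=3\,\hchi\,m\,e^K\hat e_at^a\,.
\label{Vodd}
\ee
Inserting twice this term in \eqref{pformula}, with $p=3/2$, reproduces \eqref{aligned} for all $\lambda$ without using \eqref{identity}.

Finally, consider charges that are not aligned. Up to relative terms of order $\ell/n^2\sim n^{-5/3}$, the $1/n$ contribution to $\cQ-\cT$ is a linear function of $q_a$. We have just seen that it vanishes on $\hat e_a$. By \eqref{cone} it is non-negative for at least one of the curves $\Sigma_i$. For that curve
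\be
\frac{\cQ}{\cT}\geq1+\frac{5}{16}\,\frac{\hchi}{\cV}+\cO(n^{-5/3})\,,
\label{final}
\ee
with equality if $q_a\propto\hat e_a$. Since $\cV\sim n^{3/2}$, we conclude:
\begin{center}
\emph{If $\chi(X_6)>0$, the {\bf A1-S1}$-$ vacua with large enough four-form flux decay\\ by D4-brane nucleation. No space-time filling D6-branes are needed.}
\end{center}
For an aligned brane, \eqref{bounce} gives a bubble of radius $a\sim n^{3/4}R$ and action $S\sim\ell\,n^{17/4}$.

\section{Examples}
\label{s:examples}

The condition $\chi>0$ means $h^{1,1}>h^{2,1}$, so it holds for every rigid Calabi--Yau. In particular it holds for the original model of \cite{DGKT}, whose non-supersymmetric vacua are those of \cite{NT,EN,Menet}, and whose blow-up has a smooth O6-plane locus \cite{Junghans2}. It also holds for all the other orbifolds considered in \cite{Prieto,CMP}, as shown in table \ref{t:examples}. In each case the result applies to a resolution compatible with the orientifold involution. The exceptional curves must be large in string units, but they can be a small fixed fraction of the size of the torus.

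\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$X_6$ (resolved) & $(h^{1,1},h^{2,1})$ & $\chi$ & $\cQ/\cT-1$ in units of $\zeta(3)/(\pi^3\cV)$\\
\hline
$T^6/\mathbb{Z}_3^2$ of \cite{DGKT} & $(12,0)$ & $24$ & $15/16$\\
$T^6/\mathbb{Z}_4$ & $(31,7)$ & $48$ & $15/8$\\
$T^6/\mathbb{Z}_6$ & $(29,5)$ & $48$ & $15/8$\\
$T^6/(\mathbb{Z}_2\times\mathbb{Z}_2)$ & $(51,3)$ & $96$ & $15/4$\\
$T^6/(\mathbb{Z}_2\times\mathbb{Z}_4)$ & $(61,1)$ & $120$ & $75/16$\\
\hline
\end{tabular}
\caption{The D4-brane excess charge \eqref{main} for resolved factorizable orbifolds. For the Hodge numbers see \cite{DGKT,LRSS}.}
\label{t:examples}
\end{table}

The opposite behaviour is clearest when $h^{1,1}=1$ and $\chi<0$, as for the quintic. Every curve is then aligned with the flux, \eqref{final} is an equality, and these D4-branes are strictly subextremal.

\subsubsection*{Caveats}

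\begin{enumerate}
\item Sections \ref{s:fake} and \ref{s:walls} use only the 4d theory \eqref{WK}. Section \ref{s:10d} also assumes that the large-$n$ expansion is valid, and in particular that the O6-planes are described by their perturbative effective action. We have not addressed whether these vacua exist beyond that expansion.

\item For $\chi<0$ we do not claim stability. We have controlled the $1/n$ corrections only for the D4-brane charge along $\hat e_a$, and they could make some other marginal wall superextremal. Nor have we considered NS5-branes or bubbles of nothing. For $\chi=0$ the effect computed here is absent.

\item In the supersymmetric vacua, worldvolume gauge dynamics and D2-brane instantons have been argued to make D4-branes self-attractive \cite{MV}. Similar effects here would not change our conclusion. The 3d gauge coupling is $g_3^2\sim g_s/t\sim n^{-5/4}$, so by dimensional analysis the former change the tension by a fraction of order $\ell^4n^{-5}$ at most. The latter are exponentially small, as are worldsheet instantons.
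\end{enumerate}

\section{Summary}
\label{s:summary}

We have analyzed the non-perturbative stability of the {\bf A1-S1}$-$ vacua without space-time filling D6-branes, the case left open in \cite{Prieto,MQZ}. At leading order they are protected by the fake superpotential \eqref{P}, which excludes all spherical D2/D4/D6 bubbles regardless of their backreaction. The $\alpha'^3$ correction removes this protection through the last term of \eqref{identity}, and gives every marginal wall an energy of sign opposite to the Euler number.

For $\chi>0$ the D4-branes become superextremal, and at least one of them remains so after the O6-plane backreaction is included. These vacua, among them the skew-whiffed version of the original DGKT model, thus decay through the channel predicted in \cite{OV}. For $\chi<0$ the same correction works against the decay. It is therefore among Calabi--Yau manifolds with $h^{2,1}>h^{1,1}$ that the sharpened Weak Gravity Conjecture faces its hardest test, and the next step there is to compute the $1/n$ correction to the walls with D6-brane charge.

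\appendix

\section{Flow equations}
\label{ap:flow}

Here we derive \eqref{integrals} and \eqref{D4wall}. Set $\hchi=0$, abbreviate $s=\sin\theta$ and $c=\cos\theta$, and let a prime denote $e^{-K/2}\partial_r$. By \eqref{grad}, the flow \eqref{flow} is $A'=f$ together with
\be
\begin{aligned}
b'^a&=-4K^{ab}(c\,\alpha_b+s\,\gamma_b)\,,&\qquad t'^a&=-4K^{ab}(s\,\alpha_b-c\,\gamma_b)+2Zt^a\,,\\
\xi'^\mu&=-4c\,K^{\mu\nu}h_\nu\,,& u'^\mu&=4s\,K^{\mu\nu}h_\nu+2fu^\mu\,.
\end{aligned}
\label{flow2}
\ee
We will use $f=Z+4sM_\theta$ and $t^a\alpha_a=I-2M=N+2c^2M_\theta+sZ$, which follow from \eqref{stat}.

The last equation in \eqref{flow2} is equivalent to $(e^{2A}K_\mu)'=4s\,e^{2A}h_\mu$. Define $y$ by $y'=s\,e^{2A}$, with $y\to0$ as $r\to-\infty$. In that limit $K_\mu$ stays finite and $e^{2A}\to0$, so
\be
e^{2A}K_\mu=4y\,h_\mu\,,\qquad e^{2A}=-yN\,,\qquad 4K^{\mu\nu}h_\nu=Nu^\mu\,.
\label{y}
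\ee
Hence $u^\mu$ changes only by an overall factor, and $y'/y=-sN$. From \eqref{flow2} we then obtain
\be
\begin{aligned}
N'&=N(sN+2f)\,,\\
M'&=M\left[8cY-4sN-8sc^2M_\theta+(2+4c^2)Z\right],\\
X'&=-4c\left(|\alpha|^2+|\gamma|^2\right)-4ZY-cN^2\,,\\
I'&=-4s\left(|\alpha|^2+|\gamma|^2\right)+2Z(I-2M)\,.
\end{aligned}
\ee
Next we differentiate $\partial_\theta f_\theta=0$ along the flow. As $\partial_\theta^2f_\theta=4c^2M_\theta/s-Z$, this gives
\be
\begin{aligned}
(\partial_\theta^2f_\theta)\,\theta'&=sX'-cI'+cN'+2cM_\theta M'/M\\
&=4sY\,\partial_\theta^2f_\theta+2c\left[-sZ^2+2(1+c^2)M_\theta Z-8sc^2M_\theta^2\right]\\
&=(\partial_\theta^2f_\theta)\,2s\left[2Y+c\,(Z-2sM_\theta)\right].
\end{aligned}
\ee
The common factor is positive where $P$ is smooth, and so
\be
\frac{M_\theta'}{M_\theta}=\frac{M'}{M}-\frac{2c}{s}\,\theta'=2f-4sN-8sM_\theta\,.
\ee
The ratio $\nu=N/M_\theta$ therefore obeys the closed equation
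\be
y\,\partial_y\nu=-(5\nu+8)\,,
\ee
with solution $5\nu+8\propto y^{-5}$. Regularity at $y=0$ sets $\nu=-8/5$ in the innermost region. Since $\theta$ and the moduli are continuous across each membrane, this holds everywhere.

It follows that $u^\mu=\hat Mu^\mu_*$ and $e^{K/2}=e^{K_*/2}\hat M^{-5/2}/s$. Using \eqref{vac} we get $\partial_r\log y=2\hat M^{-3/2}/R$, while \eqref{y} gives $e^{2A}=\frac85M_*\hat My$. With $z=(\frac85M_*y)^{3/2}$ these are the relations \eqref{integrals}.

For the D4-brane wall $c=\gamma_a=0$, so the axions are constant. Using $\cV_{ab}K^{bd}\alpha_d=\cV_a\,t^b\alpha_b-\cV\alpha_a$, the equation for $t^a$ becomes
\be
\cV_a'=4\cV\alpha_a-4N\cV_a=4\cV\left(\hat e_a^{\rm in}+\tfrac35m\cV_a\right).
\ee
As $z'/z=\frac{12}5M$, this is
\be
z\,\partial_z\cV_a=\cV_a+\frac{5}{3m}\,\hat e_a^{\rm in}\,,
\label{linear}
\ee
whose solution with $\cV_a(1)=\cV_a^*$ is \eqref{D4wall}. Along it $2M+N-I=\frac75M-\hat e_a^{\rm in}t^a>0$, so $\theta=\pi/2$ is indeed the minimum of $f_\theta$.

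\section{The probe computation}
\label{ap:probe}

The coefficient in \eqref{main} can be checked without any domain wall solution. The supersymmetric vacuum has $\cQ=\cT$ for all $\hchi$. The saxion potential of its partner differs from the supersymmetric one by twice \eqref{Vodd}, so at first order it is enough to add this term to the leading potential.

Set $t^a=e^\tau t^a_*$, $u^\mu=e^\sigma u^\mu_*$ and $x=\hchi/\cV_*$. In units of $e^{K_*}M_*^2/25$ we have
\be
V=108\,e^{-\tau-4\sigma}+100\,e^{3\tau-4\sigma}+64\,e^{-3\tau-2\sigma}-320\,e^{-3\sigma}-270\,x\,e^{-2\tau-4\sigma}\,,
\ee
where the first four terms come from $G_4$, $G_0$, $H$ and the O6-planes. The minimum moves to
\be
\begin{pmatrix}1584&-384\\-384&704\end{pmatrix}\begin{pmatrix}\tau\\ \sigma\end{pmatrix}=-\begin{pmatrix}540\\1080\end{pmatrix}x
\qquad\Longrightarrow\qquad\tau=-\frac{23}{28}x\,,\quad\sigma=-\frac{111}{56}x\,.
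\ee
For a probe aligned with the flux, $\cQ\propto R\,\hat e_a\,\partial V/\partial\hat e_a$ and $\cT\propto e^{K/2}\hat e_at^a$. The relevant variations are
\be
\delta\log\Big(\hat e_a\frac{\partial V}{\partial\hat e_a}\Big)=-\tau-4\sigma-\frac54x\,,\qquad
\delta\log R=-\frac{45}{16}x\,,\qquad\delta\log\cT=-\frac\tau2-2\sigma=\frac{35}{8}x\,.
\ee
Combining them, $\delta\log(\cQ/\cT)=\left(\frac{35}8-\frac54-\frac{45}{16}\right)x=\frac5{16}x$, in agreement with \eqref{ratio}.

\end{document}
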